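# Sharp global limit theorems for the continuous-time Mallows process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamczak and Kotowski proved that, on bounded time windows, the bulk particles of the birth Mallows process follow explicit curves. They conjectured that all particles do. We prove this, uniformly over the entire time axis, and determine the exact asymptotics of the largest error. On a bounded window it has order $n^{-1/3}$ and an explicit Fréchet limit law. The Fréchet law persists, with an explicit scale, up to time $(1-\varepsilon)\log n$. On windows extending past $(1+\varepsilon)\log n$, including the whole axis, the largest error is $(1+o(1))\log\log n/\log n$.

## 1. Results

The Mallows distribution with parameter $q$ gives a permutation $\sigma$ of $[n]$ probability proportional to $q^{\operatorname{inv}(\sigma)}$. In Corsini's *birth Mallows process* [C], the parameter $q$ is time. The left inversion numbers $\ell_j=\#\{i<j:\sigma(i)>\sigma(j)\}$ evolve as independent Markov birth chains, with $\mathbb P(\ell_j(q)=k)\propto q^k$ for $0\le k<j$. We write $\sigma_h$ for the permutation at time $q=e^h$.

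Put $N=n+1$, $x_i=i/N$ and $X_i(t)=\sigma_{t/N}(i)/N$. Define
$$z_{x,a}(t)=\frac1t\log\frac{(1-a)e^{xt}+ae^t}{(1-a)e^{xt}+a},$$
$$\operatorname{err}_i(T)=\sup_{|t|\le T}\big|X_i(t)-z_{x_i,X_i(0)}(t)\big|,\qquad D_n(T)=\max_{1\le i\le n}\operatorname{err}_i(T).$$

**Previous results.** Adamczak and Kotowski [AK, Theorem 1.1] proved that, for fixed $T$ and $\alpha>0$,
$$\max_{\alpha n<i<(1-\alpha)n}\operatorname{err}_i(T)\to0\quad\text{in probability}.$$
They give no rate, and they conjecture that the maximum may be taken over all $i$. To our knowledge, theirs is the best previous result on these trajectories. At a single time there are a permuton limit [S], a large deviation principle [SW], and a local central limit theorem for the height function [BC]. These do not control individual trajectories.

**New results.** For $0\le t\le T$ let
$$w(a,t)=\max_{t\le s\le T}\frac{e^s-1}{s(1-a+ae^s)},\qquad \kappa_T=2\int_0^T\!\!\int_0^1a(1-a)\,w(a,t)^3\,da\,dt .$$

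**Theorem 1.** Fix $\varepsilon\in(0,1)$ and let $T=T_n\in[\varepsilon,(1-\varepsilon)\log n]$. For every $r>0$,
$$\mathbb P\Big(D_n(T)\le r\,(\kappa_T/n)^{1/3}\Big)\longrightarrow e^{-1/r^3}.$$
Moreover, $\kappa_T\sim e^T/T^2$ as $T\to\infty$.

**Theorem 2.** Fix $\varepsilon>0$ and let $(1+\varepsilon)\log n\le T_n\le\infty$. Then
$$\frac{\log n}{\log\log n}\,D_n(T_n)\longrightarrow1\quad\text{in probability}.$$

The particles treated in [AK] converge faster than the worst particle.

**Theorem 3.** For fixed $T,\alpha>0$ there is a constant $C$ such that, with probability tending to one,
$$\max_{i\ge\alpha n}\operatorname{err}_i(T)\le C\sqrt{\log n/n}.$$

In [AK] the scaling uses $n$ instead of $N$. For fixed $T$, their maximum extended to all $i$ equals $D_n(TN/n)+O(1/n)$, since $z$ is smooth. Thus, for fixed $T$, Theorem 1 holds verbatim in their normalization and proves their conjecture. For $T=\infty$ we must avoid $X_i(0)=1$, because $z_{x,1}\equiv1$. In the transition range $T_n/\log n\to1$ we claim only the bounds that follow from monotonicity in $T$.

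**Method.** We give each particle a *label*, which would be constant if the particle followed its curve exactly. On short windows the largest error comes from a single transposition of two particles with small indices. On long windows it comes from the particles with the most extreme labels.

The rank recursion (2.3) below is standard (see [GO]), and the reflection symmetry is taken from [AK]. The rank process is a $q$-Pólya urn; see [CK] for scaling limits of such urns. We analyze it using Rubin's exponential embedding [D].

## 2. Ranks, slots and labels

Write $L=\log n$, $b(u)=u(1-u)$, $\varphi(\lambda)=1/(1+e^{-\lambda})$ and $\operatorname{logit}=\varphi^{-1}$. Formulas at time $0$ are defined by continuity. We take $n$ large, and "w.h.p." means with probability tending to one. Constants $C,c>0$ may change from line to line. The letter $H$ denotes a number in $[1/N,L^2/N]$, and $|h|\le H$ unless stated otherwise.

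We use Freedman's inequality in discrete and continuous time [F, vdG]. If a martingale starts at $0$, has jumps bounded by $a$, and has predictable quadratic variation at most $v$, then its absolute value reaches $x$ with probability at most $2\exp(-x^2/(2v+2ax))$.

**The chains.** Let $B_j(h)=j-\ell_j(e^h)$. This is the rank, from below, of $\sigma_h(j)$ among $\sigma_h(1),\dots,\sigma_h(j)$. The $B_j$ are independent nonincreasing Markov chains with unit jumps, and
$$F_j(k,h):=\mathbb P(B_j(h)\le k)=\frac{1-e^{-kh}}{1-e^{-jh}}.$$
Put $\pi_j(k,h)=\mathbb P(B_j(h)=k)$ and $J_j=\partial_hF_j$. The time of the jump from $k+1$ to $k$ has density $J_j(k,\cdot)$, so this jump has rate $J_j(k,h)/\pi_j(k+1,h)$. In reversed time, the jump from $k$ to $k+1$ has rate $J_j(k,h)/\pi_j(k,h)$. Direct calculation gives
$$\pi_j(k,h)\le\frac1j+|h|,\qquad \frac{J_j(k,h)}{b(F_j(k,h))}=\frac{k}{1-e^{-kh}}-\frac{j-k}{e^{(j-k)h}-1}.\tag{2.1}$$
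For $h>0$ the last expression is at most $\min(j,k+1/h)$. For $j|h|\le2$,
$$\pi_j(k,h)=e^{O(j|h|)}/j,\qquad J_j(k,h)=\tfrac12\,j\,b(k/j)\,(1+O(j|h|)).\tag{2.2}$$

**Slots.** A *slot* is a pair $(m,k)$ with $1\le k\le m\le n$. Its *level* is $m$ and its *depth* is $\min(k,m+1-k)$. For $j\ge m$, let $S_j=S_j^{m,k}(h)$ be the rank among $\sigma_h(1),\dots,\sigma_h(j)$ of the $k$-th smallest of $\sigma_h(1),\dots,\sigma_h(m)$. Then
$$S_m=k,\qquad S_j=S_{j-1}+\mathbf 1\{B_j(h)\le S_{j-1}\}.\tag{2.3}$$
The rank $S_j^{m,k}(h)$ is nondecreasing in $k$ and $h$, and nonincreasing in $m$. The rank of particle $i$ at level $j$ is $S_{i,j}(h)=S_j^{i,B_i(h)}(h)$. In particular $S_{i,n}(h)=\sigma_h(i)$.

Define
$$\theta_j(k,h)=\log\frac{1-e^{-kh}}{e^{(j+1-k)h}-1},\qquad \mathcal E_j^{m,k}(h)=\theta_j(S_j^{m,k}(h),h)-\theta_m(k,h).$$
The function $\theta_j$ increases in $k$, and $|\partial_h\theta_j|\le j+1$. Hence, for $h_-\le h\le h_+$,
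$$\mathcal E_n^{m,k}(h_-)-2N(h_+-h_-)\le\mathcal E_n^{m,k}(h)\le\mathcal E_n^{m,k}(h_+)+2N(h_+-h_-).\tag{2.4}$$

**Labels.** Put $\Lambda_{i,j}(h)=\theta_j(S_{i,j}(h),h)+ih$. The *label* of particle $i$ is $\Lambda_i=\Lambda_{i,n}$. For $i\le j\le n$,
$$\Lambda_i(h)=\Lambda_{i,j}(h)+\mathcal E_n^{j,S_{i,j}(h)}(h).$$
Let
$$Z(x,\lambda,t)=z_{x,\varphi(\lambda)}(t)=\frac1t\log\frac{1+e^{\lambda+(1-x)t}}{1+e^{\lambda-xt}}.$$
Solving the definition of $\Lambda_i$ for $\sigma_h(i)$ gives the exact identities
$$X_i(t)=Z(x_i,\Lambda_i(t/N),t),\qquad z_{x_i,X_i(0)}(t)=Z(x_i,\Lambda_i(0),t).\tag{2.5}$$
Since $\varphi'=b\circ\varphi$ and $\log\varphi'$ is $1$-Lipschitz,
$$\partial_\lambda Z=\int_0^1\varphi'(\lambda+(u-x)t)\,du\le\min\big(1,\ 1/|t|,\ e^{|t|}b(\varphi(\lambda))\big).\tag{2.6}$$
For the same reason, $\log\partial_\lambda Z$ is $1$-Lipschitz in $\lambda$ and $|t|$-Lipschitz in $x$.

Write $\lambda_i=\Lambda_{i,i}$ and $Q_i=\varphi(\lambda_i)$, so that $Q_i(0)=B_i(0)/(i+1)$. We have
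$$\theta_i(k,h)+ih=\log\frac{F_i(k,h)}{1-F_i(k-1,h)}.\tag{2.7}$$
It follows that $F_i(B_i(h)-1,h)\le Q_i(h)\le F_i(B_i(h),h)$. By (2.1),
$$B_i(h)\ge\frac{Q_i(h)}{H+1/i},\qquad i+1-B_i(h)\ge\frac{1-Q_i(h)}{H+1/i}.\tag{2.8}$$

**Symmetry.** Since $F_j(k,-h)=1-F_j(j-k,h)$, the reflection $B_j(h)\mapsto j+1-B_j(-h)$ preserves the law of the chains, apart from the immaterial convention at jump times. It reverses all ranks and sends $\Lambda_{i,j}(h)$ to $-\Lambda_{i,j}(-h)$. We always intersect an event that holds w.h.p. with its reflection.

## 3. Three estimates

**Lemma 4.** Let $(m,k)$ have depth $d$, fix $h$, and put $v=1/d+NH^2$. Then
$$\mathbb E\max_j|\mathcal E_j^{m,k}(h)|^2\le Cv,\qquad \mathbb P\big(\max_j|\mathcal E_j^{m,k}(h)|>y\big)\le Ce^{-cy^2/v}\quad(0<y\le1).$$

*Proof.* Put $R_j=j+1-S_j$, $f(s)=h/(e^{sh}-1)$ and $g(s)=h/(1-e^{-sh})$. Both functions are positive, decreasing, and at most $1/s+H$. Also
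$$\mathcal E_j^{m,k}(h)=\int_{S_m}^{S_j}f-\int_{R_m}^{R_j}g.$$

By (2.3), the odds that $S$ rather than $R$ increases next are $g(R)/f(S)$. Thus $(S_j,R_j)$ is the jump chain of two independent birth processes with mean holding times $f$ and $g$. Let $A(s)$ and $A'(r)$ be their hitting times.

Both $\mathbb EA(s)$ and $\mathbb EA(s+1)$ are within $f(S_m)\le v$ of $\int_{S_m}^sf$, and similarly for $A'$. The intervals $[A(S_j),A(S_j+1))$ and $[A'(R_j),A'(R_j+1))$ intersect. Therefore
$$\max_j|\mathcal E_j^{m,k}(h)|\le2v+\max_{s\le N}|A(s)-\mathbb EA(s)|+\max_{r\le N}|A'(r)-\mathbb EA'(r)|.$$
The hitting times are partial sums of independent exponentials, each of mean at most $v$, with total variance at most $Cv$. Apply Doob's inequality and the maximal Bernstein inequality. The tail bound is trivial when $y<4v$. ∎

Take a union bound over slots and over a time mesh of step $n^{-3}$, and use (2.4). W.h.p.,
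$$\sup_{|h|\le H}|\mathcal E_n^{m,k}(h)|\le C\sqrt{L(1/d+NH^2)}\quad\text{for all slots of depth }d\ge L^2.\tag{3.1}$$

At low levels, most of this fluctuation cancels between two times.

**Lemma 5.** Let $H=L/N$ and $M=\lfloor1/H\rfloor$, and fix $C_1$. W.h.p. the following holds for all $m\le M$, all $k,k'\in[m]$ and all $|h|\le H$. If $(m,k')$ has depth $d\ge L^3$ and
$$|\theta_m(k,0)-\theta_m(k',0)|\le C_1\eta,\qquad\eta:=mH+L/d,$$
then
$$|\mathcal E_n^{m,k}(h)-\mathcal E_n^{m,k'}(0)|\le L^2\Big(\frac1d+\sqrt{\frac m{nd}}\Big).$$

*Proof.* By the same union bound, it suffices to fix $m,k,k',h$ and prove the estimate with $CL^{3/2}$ in place of $L^2$, with probability $1-O(n^{-10})$.

Put $\beta=d/m$, $S_j=S_j^{m,k}(h)$, $S'_j=S_j^{m,k'}(0)$, and
$$V_j=\varphi(\theta_j(S_j,h))=\frac{e^{hS_j}-1}{e^{h(j+1)}-1},\qquad V'_j=\frac{S'_j}{j+1},\qquad\Delta_j=V_j-V'_j.$$
As $\eta\le2$, both slots have depth of order $d$, and $|\Delta_m|\le C\beta\eta$. Since $NH^2\le L/d$, Lemma 4 shows that, with the required probability, the logits of $V_j$ and $V'_j$ stay within $CL/\sqrt d=o(1)$ of their initial values. On this event $b(V_j)\asymp b(V_j')\asymp\beta$.

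Let $\xi_j=S_j-S_{j-1}$ and $\xi_j'=S'_j-S'_{j-1}$. Condition on the paths $B_1,\dots,B_{j-1}$. Then $\xi_j$ has mean $p_j=F_j(S_{j-1},h)$, and substitution gives, for $j\le M$,
$$V_j-V_{j-1}=\gamma_j(\xi_j-p_j),\qquad\gamma_j=\frac{e^{hS_{j-1}}(e^h-1)}{e^{h(j+1)}-1}=\frac{1+O(jH)}{j+1}.$$
Likewise $V'_j-V'_{j-1}=(\xi'_j-V'_{j-1})/(j+1)$. So $\Delta_j$ is a martingale with increments at most $C/m$.

We have $\operatorname{logit}p_j-\operatorname{logit}V_{j-1}=jh$, and $u=S_{j-1}/j$ lies between $p_j$ and $V_{j-1}$. Compare both $\xi_j$ and $\xi_j'$ with $\mathbf 1\{B_j(0)\le S_{j-1}\}$, using that $B_j$ is monotone in time. As long as $b(V_{j-1})\le C\beta$, the conditional probability that $\xi_j\ne\xi'_j$ is at most
$$|p_j-u|+|u-V'_{j-1}|\le CjH\beta+|\Delta_{j-1}|.$$
The conditional variance of $\Delta_j-\Delta_{j-1}$ is then at most $Cj^{-2}(jH\beta+|\Delta_{j-1}|)$.

Stop at $M$, or earlier if $b(V_j)>C\beta$ or $|\Delta_j-\Delta_m|\ge\beta y$. The predictable quadratic variation is at most $C\beta(L\eta+y)/m$. By Freedman's inequality, the stopped martingale moves by $\beta y$ with probability at most $2\exp(-cdy^2/(L\eta+y))$. This is $O(n^{-10})$ for $y=CL\sqrt{\eta/d}$.

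Now write
$$\operatorname{logit}V_j-\operatorname{logit}V_j'=\Delta_jI_j,\qquad I_j=\int_0^1\frac{ds}{b(sV_j+(1-s)V'_j)}\asymp\frac1\beta.$$
Between levels $m$ and $M$, each of $V,1-V,V',1-V'$ changes by a factor $1+O(L/\sqrt d)$, and hence so does $I$. Therefore
$$|\mathcal E_M^{m,k}(h)-\mathcal E_M^{m,k'}(0)|=|\Delta_MI_M-\Delta_mI_m|\le C\Big(y+\frac{\eta L}{\sqrt d}\Big)\le CL\sqrt{\eta/d}.$$
This has the required size.

Finally, the two slots reached at level $M$ have depth at least $cM\beta$. Apply Lemma 4 conditionally on $B_1,\dots,B_M$. The levels from $M$ to $n$ contribute at most $CL^{3/2}/\sqrt{n\beta}$ to each term. ∎

**Lemma 6.**

(a) If $\beta\ge b(Q_i(0))$ and $0<y\le1$, then
$$\mathbb P\Big(\sup_{|h|\le H}|Q_i(h)-Q_i(0)|>y\beta\ \Big|\ B_i(0)\Big)\le C\exp\Big(-\frac{cy^2\beta}{H+y/i}\Big).$$

(b) If $0<u<1/n$, then $\mathbb P\big(\sup_{|h|\le H}|\lambda_i(h)|>\log(1/u)\big)\le Cu$.

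*Proof.* By symmetry consider only $h\ge0$. The case $i=1$ is trivial. Put $k=B_i(h)-1$, $Y=F_i(k,h)$, $J=J_i(k,h)$ and $\pi=\pi_i(k,h)$.

The process $Y$ increases at speed $J$, and jumps by $-\pi$ at rate $e^hJ/\pi$. It stays at $0$ once $k=0$. Its drift is therefore $(1-e^h)J$, and its martingale part has quadratic variation rate $e^h\pi J$. By (2.1) and $\pi\le1/k$,
$$J\le i\,b(Y),\qquad \pi J\le\pi\big(k+\min(i,1/h)\big)b(Y)\le3b(Y).$$

(a) Let $\rho=H+1/i$. It bounds both $|Y-Q_i|$ and the jumps of $Y$. We may assume $y^2\beta\ge4(H+y/i)$. Then $y\beta\ge4\rho$ and $y\beta\ge\sqrt{H\beta}$.

On the event in question, $|Y-Y(0)|$ reaches $y\beta/2$. Until it does, $b(Y)\le2\beta$. The accumulated drift is thus at most $CnH^2\min(\beta,1)=o(\sqrt{H\beta})$, and the predictable quadratic variation is at most $CH\beta$. Apply Freedman's inequality with deviation $y\beta/4$.

(b) Put $W=1-Y$. By (2.7), $-\log i\le\lambda_i\le-\log W$. It therefore suffices to bound the probability that $W$ reaches $u$. Let $\mu(h)=\pi_i(i,h)=1/\sum_{l=0}^{i-1}e^{lh}$. The explicit law of $B_i(h)$ gives
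$$\mathbb P(W(h)\le s)\le s,\qquad W\ge\mu,\qquad\pi\le\mu+(e^h-1)W,\qquad-\mu'\ge\tfrac12(i-1)\mu.$$

Let $\chi(s)=(2-s/u)_+^2$. The process $W$ has nonnegative drift and upward jumps, while $\chi$ is nonincreasing. By Taylor's formula, the drift of $\chi(W)$ is at most
$$e^hu^{-2}\pi J\,\mathbf 1\{W\le2u\}\le Cu^{-1}i(\mu+Hu)\mathbf 1\{W\le2u\}.$$
Since $\chi\ge1$ on $[0,u]$, optional stopping bounds the required probability by
$$8u+Ci\int_0^H(\mu+Hu)\mathbf 1\{\mu\le2u\}\,dh\le Cu(1+nH^2)\le Cu.\qquad∎$$

## 4. Labels on long windows

Put $K=\lceil(\log L)^2\rceil$.

**Proposition 7.** Let $L\le T\le L^2$ and $H=T/N$. W.h.p., for all $i$ and all $|h|\le H$,
$$|\Lambda_i(h)|\le L+C\log K,\qquad|\Lambda_i(h)-\Lambda_i(0)|\le\log T+C\log K.$$

*Proof.* Call a slot *deep* if its depth is at least $K$. Put $u=K^{-4}/n$.

**Step 1. W.h.p. $|\mathcal E_n^{m,k}(h)|\le C$ for all deep slots and all $h$.**

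By symmetry assume $k\le(m+1)/2$. Choose a set of $O(L^3)$ levels such that every $m$ lies between two of them, $m_-\le m\le m_+$, with $m_+-m_-\le m/L^2$. The slots $(m_\pm,k)$ have depth at least $k/2$. Moreover,
$$S_n^{m_+,k}\le S_n^{m,k}\le S_n^{m_-,k},\qquad|\theta_{m_\pm}(k,h)-\theta_m(k,h)|\le\frac m{L^2}\Big(\frac Cm+H\Big)\le C.$$
By (2.4), it suffices to consider these levels and a time mesh of step $1/N$. Lemma 4 bounds the failure probability by
$$CL^5\sum_{k=K}^n e^{-c\min(k,\,n/L^4)}=o(1).$$

**Step 2. W.h.p., $S_{i,j}(h)\le K$ implies $\Lambda_{i,j}(h)\ge\log u$, for all $i\le j$ and all $h$.**

By (2.3),
$$P_{i,j}(h):=\mathbb P(S_{i,j}(h)=1)=\frac{(1-e^{-h})e^{ih}}{e^{jh}-1}=e^{\theta_j(1,h)+ih}\le e^{\Lambda_{i,j}(h)}.$$
So it suffices to exclude triples $(i,j,h)$ with $S_{i,j}(h)\le K$ and $P_{i,j}(h)\le u$. Call these *bad*.

If $j|h|\le1$, then $P_{i,j}(h)\ge c/n>u$. If $j|h|\ge1/2$, then $P_{i,j}(h)\asymp|h|e^{-l|h|}$, where $l=j-i$ for $h>0$ and $l=i$ for $h<0$.

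Cover $\{1/n\le|h|\le H\}$ by $O(K)$ intervals, on each of which $|h|$ varies by a factor at most $1+1/\log L$. Fix $i$ and one such interval $I=[h_-,h_+]$. Let $j$ be the least level, if there is one, with $P_{i,j}(h_*)\le u$ for some $h_*\in I$. Since $|h_*|/u\le L^3$, for all $h\in I$ we get
$$P_{i,j}(h)\le C|h_*|\big(Cu/|h_*|\big)^{1-1/\log L}\le Cu.$$

By monotonicity, a bad triple with this $i$ and with time in $I$ forces the two independent events $B_i(h_+)\le K$ and $S_j^{i,1}(h_-)\le K$.

The relative order of the first $j$ entries is Mallows distributed, and exchanging two consecutive values changes its weight by a factor at most $e^H$. Hence $\mathbb P(S_{i,j}(h)\le K)\le CKP_{i,j}(h)$, and likewise at level $i$. Also, $S_j^{i,1}(h)$ has the law of $S_{i,j}(h)$ conditioned on $B_i(h)=1$. The two events therefore have joint probability at most
$$CK^2\,\frac{P_{i,i}(h_+)\,P_{i,j}(h_-)}{P_{i,i}(h_-)}\le CK^2u.$$
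For the last inequality, note that $P_{i,i}\asymp h+1/i$ varies by a bounded factor on $I$ when $h>0$. When $h<0$, the ratio $P_{i,j}/P_{i,i}=(1-e^{ih})/(1-e^{jh})$ does. Summing over $i$ and $I$ gives $CnK^3u=o(1)$.

**Step 3. The first bound.**

Given $i$ and $h$, let $j\ge i$ be the first level at which particle $i$ occupies a deep slot, or $j=n$ if there is none. By Step 1, $\Lambda_i(h)=\Lambda_{i,j}(h)+O(1)$.

If $j=i$, use Lemma 6(b) and a union bound over $i$. Otherwise the slot at level $j$ has depth at most $K$, and by symmetry we may assume $S_{i,j}(h)\le K$. Step 2 gives $\Lambda_{i,j}(h)\ge\log u$. The formula for $\theta_j$ gives $e^{\Lambda_{i,j}(h)}\le Ke^{KH}$.

**Step 4. The second bound.**

Put $\rho_i=K(H+1/i)$ and $\beta_i=b(Q_i(0))$. Apply Lemma 6(a) and average over the uniform variable $B_i(0)$. The inequalities
$$\sup_{|h|\le H}|Q_i(h)-Q_i(0)|\le\tfrac12\max(\beta_i,\rho_i),\qquad i\in[n],$$
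fail with total probability at most $Ce^{-cK}\sum_i(H+1/i)=o(1)$.

Let $m_0=\lfloor1/(K^3H)\rfloor$. W.h.p., no $B_j$ with $j\le m_0$ jumps from $k+1$ to $k$ during $[-H,H]$ with $\min(k,j-k)\le20K$. Indeed, by (2.2) the expected number of such jumps is at most $Cm_0K^2H=o(1)$. We work on these events and distinguish three cases.

*Case 1: $\beta_i\ge4\rho_i$.* Both $Q_i$ and $1-Q_i$ stay within a factor $2$ of their initial values. By (2.8), the slot $(i,B_i(h))$ stays deep. Hence $\Lambda_i(h)=\lambda_i(0)+O(1)$ for all $h$.

*Case 2: $\beta_i<4\rho_i$ and $i\le m_0$.* The slot $(i,B_i(0))$ has depth at most $17K$, so $B_i$ is constant. Let $j$ be the first level at which particle $i$ is in a deep slot at time $0$, or $j=m_0$ if this has not happened by level $m_0$. By induction in (2.3), the rank $S=S_{i,j}(h)$ does not depend on $h$.

If $(j,S)$ is deep, then $\Lambda_i(h)=\theta_j(S,0)+O(1)$ for all $h$. Otherwise $j=m_0$, and by symmetry we may assume $S<K$. Comparison with the deep slot $(m_0,K)$ then gives
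$$\Lambda_i(h)\le\log(CK^4H)\quad\text{for all }|h|\le H.\tag{4.1}$$

*Case 3: $\beta_i<4\rho_i$ and $i>m_0$.* Here $\rho_i\le2K^4H$. By symmetry assume $Q_i(0)\le1/2$, so that $Q_i(h)\le10\rho_i$. For $k=\max(B_i(h),K)$, the slot $(i,k)$ is deep by (2.8), and $F_i(k,h)\le11\rho_i$. Comparison with this slot, using (2.7), again gives (4.1).

Thus, up to reflection, each label either varies by $O(1)$ or satisfies (4.1). In the latter case Step 3 confines it to $[-L-C\log K,\,-L+\log T+C\log K]$. ∎

Proposition 7 with $T=L$, together with (2.5) and (2.6), shows that w.h.p.
$$\operatorname{err}_i(T)\le L^3e^T\,b(X_i(0))\quad\text{for all }i\text{ and all }T\le L.\tag{4.2}$$

## 5. Proof of Theorem 1

### 5.1. The scale

The function maximized in the definition of $w$ is $\partial_az_{0,a}(s)$. By (2.6), it is at most $\min(e^s,1/b(a))$.

Let $f_a(s)=(e^s-1)/(1-a+ae^s)$, which increases in $s$. For $0<\delta<1$,
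$$\frac{f_a(T)}T\le w(a,t)\le\max\Big(\frac{f_a(T)}{(1-\delta)T},\ \min\big(e^{(1-\delta)T},1/b(a)\big)\Big).$$
The substitution $y=a(e^T-1)$ gives
$$\int_0^1b(a)f_a(T)^3\,da\sim e^T\int_0^\infty\frac{y\,dy}{(1+y)^3}=\frac{e^T}2.$$
Also $\int_0^1b\min(R,1/b)^3\,da\le CR$ for $R\ge1$. Letting $T\to\infty$ and then $\delta\to0$ proves $\kappa_T\sim e^T/T^2$. By continuity and positivity, $\kappa_T\ge ce^T/T^2$ for all $T\ge\varepsilon$.

For the rest of this section put
$$H=L/N,\qquad M=\lfloor1/H\rfloor,\qquad s_n=(\kappa_T/n)^{1/3}\ge cL^{-2/3}(e^T/n)^{1/3}.$$
Call a quantity *tiny* if it is uniformly $O(n^{-c})$ for some $c=c(\varepsilon)>0$. Two points of $(0,1)$ are *close* if their logits differ by a tiny amount.

Let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$. Realize $B_j(0)$ as the rank of $U_j$ among $U_1,\dots,U_j$. Given $U$, run the chains independently from these values, forwards and backwards. This gives the correct law, because the sequential ranks are independent and uniform.

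By Bernstein's inequality and a union bound, w.h.p.
$$\big|\#\{l\le j:U_l\in I\}-j|I|\big|\le C\big(\sqrt{j|I|L}+L\big)\tag{5.1}$$
for all $j\le n$ and all intervals $I\subset[0,1]$. We often use the following consequence. Suppose $k$ is within $1$ of the rank of $U_l$ among $U_1,\dots,U_j$. If $jb(k/j)$ or $jb(U_l)$ exceeds a fixed positive power of $n$, then $k/j$ and $U_l$ are close.

Put $\nu(a)=nb(a)$, $\nu_i=\nu(U_i)$ and $\nu_*=n^{\varepsilon/2}$. By (4.2) and (5.1), particles with $\nu_i<\nu_*$ satisfy
$$\operatorname{err}_i(T)\le CL^3e^T\nu_*/n=o(s_n).\tag{5.2}$$

### 5.2. Large jumps are isolated

Call $(j,k)$, with $j\le M$, a *jump* if $B_j$ passes from $k+1$ to $k$ during $[-H,H]$. By (2.2), this has probability at most $CHjb(k/j)$. The *location* of the jump is $a=k/j$, and its *scale* is
$$\zeta=\zeta(j,a)=j\,(b(a)^2/n)^{1/3}.$$
Thus $jb(a)=\zeta\nu(a)^{1/3}$ and $j=\zeta n\nu(a)^{-2/3}$.

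Call a jump *large* if $L^{-1}\le\zeta\le4L^3$ and $\nu(a)\ge\nu_*/4$. For a large jump, both $jH$ and $Hj^2b(a)$ are tiny. W.h.p. the following hold.

1. No jump has scale below $L^{-1}$.
2. Large jumps of different chains have locations at logit distance at least $L^{-22}$.
3. A chain with a large jump has no other jump in $[-H,H]$.

For the first claim, such a jump satisfies $\min(k,j-k)^2\le4n/(jL^3)$. The expected number is at most $CH\sum_jn/(jL^3)=O(1/L)$.

Next, consider a logit interval of length $\delta=L^{-22}$, on which $b(a)\asymp\beta$. For each level $j$ that allows a large jump there, the interval contains at most $Cj\beta\delta$ locations, since $j\beta$ exceeds a power of $n$. The expected number of large jumps in it is at most
$$CH\delta\beta^2\sum_{j\le CL^3(n/\beta^2)^{1/3}}j^2\le CL^{10}\delta.$$
The locations of large jumps have logits in $[-L,L]$, so the expected total number is $O(L^{11})$. By independence of the chains, the second claim fails with probability $O(L^{11}L^{10}\delta)=o(1)$.

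If the third claim fails, a large jump $(j,k)$ is accompanied by $(j,k-1)$ or $(j,k+1)$. By the Markov property and (2.2), this multiplies the preceding first moment bound by the tiny factor $CHj^2b(a)$. This proves the third claim.

Work on these events. The *partner* $j'<j$ of a large jump $(j,k)$ is the index of the $k$-th smallest of $U_1,\dots,U_{j-1}$. Among these points, $U_{j'}$ is immediately below $U_j$ if the jump time is positive, and immediately above if it is negative. Both $U_j$ and $U_{j'}$ are close to $k/j$, so the pairs $\{j,j'\}$ are disjoint.

Let $g_j=|U_j-U_{j'}|$. Recall that $\Lambda_l(0)=\operatorname{logit}(\sigma_0(l)/N)$. Applying (5.1) at levels $j-1$ and $n$ gives
$$g_j\le\frac{CL}j,\qquad|\Lambda_j(0)-\Lambda_{j'}(0)|=(1+o(1))\frac{g_j}{b(U_j)}+O\big(\sqrt{L/\nu_j}\big).\tag{5.3}$$

Let $\tau_h$ be the product of the transpositions $(j\ j')$ over the large jumps occurring between times $0$ and $h$. Up to a smaller error, labels change only through these transpositions.

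**Lemma 8.** W.h.p., for all $i$ with $\nu_i\ge\nu_*$ and all $|h|\le H$,
$$|\Lambda_i(h)-\Lambda_{\tau_h(i)}(0)|\le CL^{-1}\nu_i^{-1/3}.$$

*Proof.* Fix such $i$ and $h$, and put $m=\lfloor L^3n\nu_i^{-2/3}\rfloor\le M$. If $i$ belongs to a pair with $j>m$, the label difference in (5.3) is $O(L^{-2}\nu_i^{-1/3})$. We may therefore omit pairs with $j>m$ from $\tau_h$.

*Case $i>m$.* Now $\tau_h(i)=i$. The slot $(i,B_i(0))$ has depth $d\asymp ib(U_i)\ge L^3\nu_i^{1/3}$. Lemma 6(a), with a union bound over $i$, gives
$$|\lambda_i(h)-\lambda_i(0)|\le C\big(\sqrt{iH\cdot L/d}+L/d\big).$$
The right side is $O(L^{-2}\nu_i^{-1/3})$. It is also $O(iH+L/d)$.

If $i\le M$, the latter bound lets us apply Lemma 5 at level $i$, with $k=B_i(h)$ and $k'=B_i(0)$. This proves the claim. If $i>M$, both slots have depth at least $c\nu_i/L$ by (2.8). Then (3.1) bounds both $\mathcal E$ terms by $CL^{3/2}\nu_i^{-1/2}$, which suffices.

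*Case $i\le m$.* For $i\le j\le m$, let $\iota_j$ be the index of the point of rank $S_{i,j}(h)$ among $U_1,\dots,U_j$. We show that $\iota_m=\tau_h(i)$.

Consider a jump $(j,k)$ with $j\le m$, where $k$ is within $1$ of the level-$j$ rank of a point close to $U_i$. Its scale is at least $L^{-1}$, so
$$(jb(k/j))^2\ge\frac n{mL^3}\ge L^{-6}\nu_i^{2/3}.$$
By (5.1), its location is close to $U_i$. Since $j\le m$, the jump is large. By claims 2 and 3 there is at most one such jump, and it is the only jump of its chain.

We have $\iota_i=i$ unless $B_i(h)\ne B_i(0)$. In that event $B_i$ has made such a jump, and $\iota_i=i'$.

For $j>i$, recursion (2.3) gives $\iota_j=\iota_{j-1}$ unless the jump $(j,S_{i,j-1}(h))$ occurred between $0$ and $h$. Inductively $U_{\iota_{j-1}}$ is close to $U_i$, so this is again a jump of the type just considered. Then $\iota_{j-1}=j'$, and (2.3) gives $S_{i,j}(h)=B_j(0)$, that is, $\iota_j=j$.

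Thus the index changes at most once. It changes exactly when $i$ belongs to a pair of $\tau_h$, and it then becomes the other member. Hence $\iota_m=\tau_h(i)$.

With $k=S_{i,m}(h)$, it follows that
$$\Lambda_i(h)-\Lambda_{\tau_h(i)}(0)=O(mH)+\mathcal E_n^{m,k}(h)-\mathcal E_n^{m,k}(0).$$
Here $mH\le L^4\nu_i^{-2/3}$, and $(m,k)$ has depth of order $L^3\nu_i^{1/3}$. Lemma 5 with $k'=k$ finishes the proof. ∎

By (2.6), a label error of the size in Lemma 8 changes a position at a time $|t|\le T$ by at most
$$CL^{-1}\nu_i^{-1/3}\min(1,e^T\nu_i/n)\le CL^{-1}(e^T/n)^{1/3}=o(s_n).$$
The same holds for the last term of (5.3).

Extend $w$ to $t<0$ by $w(a,t)=w(1-a,-t)$. This equals $\max_{-T\le s\le t}\partial_az_{0,a}(s)$. For a member $i$ of a pair, $x_iT$ is tiny. So (2.5), the Lipschitz properties of $\log\partial_\lambda Z$, (5.2), (5.3) and Lemma 8 give, w.h.p.,
$$D_n(T)=(1+o(1))\max_j g_j\,w(U_j,t_j)+o(s_n).\tag{5.4}$$
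The maximum is over large jumps whose time $t_j/N$ satisfies $|t_j|\le T$, and is $0$ if there are none. Terms with $\nu_j<\nu_*$ do not affect (5.4), since for them $g_jw\le b(U_j)e^T=o(s_n)$.

### 5.3. The extreme value calculation

Consider regions
$$\Omega=\{(j,a):c_1L^{-1}\le\zeta(j,a)\le c_2L^3,\ \nu(a)\ge c_3\nu_*\},$$
with fixed positive constants and $c_3\le1$. For $t>0$, let $g_j(t)$ be the distance from $U_j$ to the nearest point of $\{0,1,U_1,\dots,U_{j-1}\}$ below it. For $t<0$, use the nearest point above it.

Let $\Xi_\Omega$ be the maximum of $g_j(t)w(U_j,t)$ over $j$ with $(j,U_j)\in\Omega$, where $t/N$ is the first jump time of $B_j$ in either direction from $0$, and $|t|\le T$. W.h.p. the maximum in (5.4) lies between two variables of this form. It therefore suffices to prove $\mathbb P(\Xi_\Omega\le rs_n)\to e^{-1/r^3}$.

Condition on $U$ satisfying (5.1), and put $\gamma(a,t)=rs_n/w(a,t)$. For $(j,U_j)\in\Omega$, (2.2) shows that the first jump in either direction has rate $(1+o(1))j^2b(U_j)/(2n)$ in the time variable $t$. This rate is tiny. By conditional independence,
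$$\mathbb P(\Xi_\Omega\le rs_n\mid U)=\prod_j\big(1-(1+o(1))W_j\big),$$
where
$$W_j=\mathbf 1_\Omega(j,U_j)\frac{j^2b(U_j)}{2n}\int_{-T}^T\mathbf 1\{g_j(t)>\gamma(U_j,t)\}\,dt.$$
All the $W_j$ are tiny. It remains to show that $\sum_jW_j\to r^{-3}$ in probability.

**First moment.** Let $\mu(da,dt)=\kappa_T^{-1}b(a)w(a,t)^3\,da\,dt$. This is a probability measure on $(0,1)\times[-T,T]$.

Given $U_j=a$, the event $g_j(t)>\gamma$ is impossible if $\gamma\ge1$. Otherwise its probability is at most $(1-\gamma)^{j-1}$, with equality if $\gamma<b(a)$. Furthermore,
$$\frac{b(a)}{2n}\sum_{j\ge1}j^2(1-\gamma)^{j-1}=\frac{b(a)(2-\gamma)}{2n\gamma^3}=\Big(1-\frac\gamma2\Big)\frac{b(a)w(a,t)^3}{r^3\kappa_T}.\tag{5.5}$$
Hence any set $A$ of pairs $(a,t)$ contributes at most $r^{-3}\mu(A)$ to $\mathbb E\sum_jW_j$.

In the coordinates $(\operatorname{logit}a,t)$, the measure $\mu$ has density $\psi=b^2w^3/\kappa_T$. Since $bw\le1$ and $w\le e^T$, we have $\psi\le CL^2$. Put
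$$G=\{(a,t):\nu(a)\ge\nu_*,\ \psi(a,t)\ge L^{-5/2}\}.$$
The region $\nu(a)\ge\nu_*$ has area at most $4L^2$ in these coordinates. Thus
$$\mu(G^c)\le4L^{-1/2}+CTe^{3T}(\nu_*/n)^2/\kappa_T\le4L^{-1/2}+CL^3n^{-\varepsilon}\to0.$$
We may therefore replace $\sum_jW_j$ by its part $W^G$ coming from $(U_j,t)\in G$.

On $G$, the ratio $\gamma/b(a)=r\psi^{-1/3}\nu(a)^{-1/3}$ is tiny. Also $j\gamma=r\psi^{-1/3}\zeta(j,a)$. So the restriction to $\Omega$ removes from (5.5) only terms with $j\gamma\le CL^{-1/6}$ or $j\gamma\ge cL^{7/3}$. These form a uniformly negligible fraction of the sum. Hence $\mathbb EW^G\to r^{-3}$.

**Second moment.** The diagonal terms contribute $o(1)$, since each $W_j$ is tiny. For $j<l$, condition on $U_j=a$ and $U_l=a'$. The two gap events require intervals of lengths $\gamma,\gamma'$, adjacent to $a,a'$, to contain none of the first $j-1$, respectively $l-1$, points.

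If these intervals are disjoint, the joint probability is at most
$$(1-\gamma-\gamma')^{j-1}(1-\gamma')^{l-j-1}\le(1+o(1))(1-\gamma)^{j-1}(1-\gamma')^{l-1}.$$
Such terms contribute at most $(1+o(1))(\mathbb EW^G)^2$.

If the intervals meet, then $a$ and $a'$ are close. Bound the joint probability by $1$ and use
$$\sum_j\mathbf 1_\Omega(j,a)\frac{j^2b(a)}{2n}\,da\le CL^9\,d(\operatorname{logit}a).$$
The contribution is $O(L^{21})$ times a tiny quantity. Therefore $\operatorname{Var}W^G\to0$, and Theorem 1 follows. ∎

## 6. Proofs of Theorems 2 and 3

**Theorem 2, upper bound.** By symmetry consider $t\ge0$. Fix $\delta\in(0,1)$.

For $t\le(1-\delta)L$, Theorem 1 shows that the maximal error is $O(n^{-\delta/3})$ in probability.

For $(1-\delta)L\le t\le2L$, apply Proposition 7 with $T=2L$. For $2L\le t\le L^2$, apply it with $T=L^2$. Since $\partial_\lambda Z\le1/t$, on both ranges the error is w.h.p. at most
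$$\frac{1+o(1)}{1-\delta}\cdot\frac{\log L}L.$$

It remains to treat $t\ge L^2$. The formula for $Z$ gives
$$|Z(x,\lambda,t)-(1-x)|\le(|\lambda|+1)/t.$$
So all the comparison curves are within $C/L$ of $1-x_i$ on this range.

Put $H=L^2/N$. By Proposition 7 and (2.5), the same inequality gives $|\sigma_H(l)-(N-l)|\le CN/L$ for every $l$. This implies $B_i(H)\le CN/L$ for every $i$. For $h\ge H$, monotonicity yields
$$\min_{l\le i}\sigma_H(l)=S_n^{i,1}(H)\le\sigma_h(i)\le B_i(H)+n-i.$$
Thus $|X_i(t)-(1-x_i)|\le C/L$ for all $i$ and all $t\ge L^2$. Letting $\delta\to0$ proves the upper bound.

**Theorem 2, lower bound.** Fix $0<\delta<\min(\varepsilon,1)$, and put $t=(1+\delta)L$ and $h=t/N$. Let $i$ be the first index at least $n/K$ with $B_i(0)=1$. The events $B_j(0)=1$ are independent with probabilities $1/j$, so w.h.p. $i$ exists and $i\le\delta n/4$. By monotonicity, $B_i(h)=1$.

Conditioning on the value of $i$ does not change the law of the chains with larger index. By Lemma 4, both $\mathcal E_n^{i,1}(0)$ and $\mathcal E_n^{i,1}(h)$ are bounded in probability. By (2.7) and $ih\to\infty$, we have $\lambda_i(0)=-\log i$ and $\lambda_i(h)=\log h+o(1)$. Hence, w.h.p.,
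$$\Lambda_i(0)=-L+O(\log K),\qquad\Lambda_i(h)=-L+\log L+O(\log K).$$
Since $(1-\delta/4)(1+\delta)>1$, uniformly for $\lambda$ between these two values,
$$t\,\partial_\lambda Z(x_i,\lambda,t)=\varphi(\lambda+(1-x_i)t)-\varphi(\lambda-x_it)\to1.$$
By (2.5), $D_n(T_n)\ge(1-o(1))\log L/((1+\delta)L)$ w.h.p. Let $\delta\to0$. ∎

**Theorem 3.** We may assume $T\ge1$. Put $H=T/N$, let $i\ge\alpha n$, and write $\beta=b(Q_i(0))$.

Suppose $\beta\ge n^{-2/3}$. Lemma 6(a) and a union bound give $|\lambda_i(h)-\lambda_i(0)|\le C\sqrt{L/(n\beta)}$ for all $|h|\le H$. By (2.8), the slot $(i,B_i(h))$ has depth at least $cn\beta$. So (3.1) gives the same bound for $|\Lambda_i(h)-\lambda_i(0)|$. By (2.6),
$$\operatorname{err}_i(T)\le C\beta\sqrt{L/(n\beta)}\le C\sqrt{L/n}.$$

Suppose $\beta<n^{-2/3}$. Compare $(i,B_i(0))$ with the slot of depth $\lceil4n^{1/3}\rceil$ at the same level and on the same side. By (3.1), $b(X_i(0))\le Cn^{-2/3}$. Then (4.2) gives $\operatorname{err}_i(T)\le CL^3n^{-2/3}$. ∎
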